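\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PM}{\mathcal{PM}}

\title[Poincar\'e type J-equation]{Poincar\'e type J-equation by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chen--Xu criterion for solving the J-equation among K\"ahler metrics of Poincar\'e type along a normal crossing divisor, self-intersections included. One explicit barrier shows that the extrema of the potential are almost attained on a fixed compact set. The $L^\infty$ estimate then follows from the second order estimate and Hartogs' lemma. No energy estimate, Poincar\'e or Sobolev inequality, or Moser iteration is needed. The proof also works under a weaker asymptotic condition on the subsolution.
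\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The J-equation was introduced by Donaldson \cite{D} and Chen \cite{C}. It is the critical point equation of a term in Chen's formula for the K-energy, and its solutions give lower bounds for that energy. On a closed manifold, Song and Weinkove \cite{SW}, extending work of Weinkove \cite{W1,W2}, showed that it is solvable exactly when it has a subsolution.

Chen and Xu \cite{CX} recently proved the corresponding theorem for the Poincar\'e type metrics studied by Auvray \cite{A}. The heart of their proof is an $L^\infty$ estimate. It combines an energy inequality with Auvray's Poincar\'e inequality, weighted Sobolev inequality and Calabi--Yau theorem, and it ends with a Moser iteration. Zhang \cite{Z} extended the theorem to Hessian quotient equations. His argument dispenses with the Calabi--Yau theorem and keeps the other steps. The proof below uses none of them.

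\subsection{The J-equation}
Let $X$ be a closed connected K\"ahler manifold of dimension $n$, and let $D$ be a normal crossing divisor whose components may intersect themselves. Put $M=X\setminus D$, $dd^c=\sqrt{-1}\partial\bar\partial$ and $\omega_\varphi=\omega+dd^c\varphi$. Given Poincar\'e type metrics $\omega$ and $\chi$ on $M$, the J-equation is
\begin{equation}\label{J}
\omega_\varphi^n=C_{[\omega],[\chi]}\,\omega_\varphi^{n-1}\wedge\chi,
\qquad
C_{[\omega],[\chi]}=\frac{\int_M\omega^n}{\int_M\omega^{n-1}\wedge\chi}.
\end{equation}

\subsection{Poincar\'e type K\"ahler metrics}
Cover $D$ by finitely many small charts in which $D=\{z_1\cdots z_k=0\}$. In such a cusp chart, set $\ell_j=-\log|z_j|^2>1$ for $j\le k$, and
\[
\omega_0=\sum_{j\le k}\frac{2\sqrt{-1}\,dz_j\wedge d\bar z_j}{|z_j|^2\ell_j^2}
+\sum_{j>k}\sqrt{-1}\,dz_j\wedge d\bar z_j .
\]

\begin{defn}[\cite{A,CX}]
Let $\omega_X$ be a K\"ahler form on $X$ with class $\Omega$. A smooth K\"ahler metric $\omega=\omega_X+dd^c\psi$ on $M$ is of Poincar\'e type and class $[\omega]=\Omega$, written $\omega\in\PM_\Omega$, if in each cusp chart
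\[
C^{-1}\omega_0\le\omega\le C\omega_0,\qquad
\psi=O\Big(1+\sum_{j\le k}\log\ell_j\Big),\qquad
|\nabla^l_{\omega_0}\psi|_{\omega_0}\le C_l\quad(l\ge1).
\]
\end{defn}

These metrics have finite volume, and any two are uniformly equivalent. The weight $\rho\ge1$ is a smooth function on $M$ comparable to $\ell_1\cdots\ell_k$ in each cusp chart.

\subsection{Main result}

\begin{thm}\label{main}
Let $\omega$ and $\chi$ be Poincar\'e type metrics on $M$. Equation \eqref{J} has a solution in $\PM_{[\omega]}$ if and only if there are $\underline\omega\in\PM_{[\omega]}$ and $\delta,\eta>0$ such that
\begin{align}
n\,\underline\omega^{n-1}&\ge(1+\delta)\,C_{[\omega],[\chi]}\,(n-1)\,\underline\omega^{n-2}\wedge\chi,\label{sub}\\
\frac{\underline\omega^n}{\underline\omega^{n-1}\wedge\chi}&=C_{[\omega],[\chi]}+O(\rho^{-\eta}).\label{asym}
\end{align}
The solution is unique in $\PM_{[\omega]}$. Moreover, the error in \eqref{asym} may be relaxed to $O((1+\log\rho)^{-1-\eta})$, and the solution is then still of the form $\underline\omega+dd^c\varphi$ with $\varphi$ bounded.
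\end{thm}

Apart from its last sentence, this is \cite[Theorem 1.1]{CX}.

\subsection{Key ingredients}
Take the subsolution as the background metric $\omega$, and normalize $C_{[\omega],[\chi]}=1$. We study
\[
\tr_{\omega_\varphi}\chi_t=n-\epsilon\varphi,\qquad \chi_t=t\chi+(1-t)\omega. \tag{$*_{\epsilon,t}$}
\]
The forms $\chi_t$, and the device of improving a bound on $\epsilon\varphi$ to a bound on $\varphi$, are taken from \cite{CX}. The $\epsilon$-perturbation goes back to Tian--Yau \cite{TY1} and Auvray \cite{A}. Our right side is linear in $\varphi$, whereas that of \cite{CX} is exponential. As a result $\varphi$ has mean zero for $\omega_\varphi^n$, and no extra gradient term appears in the second order estimate.

The $L^\infty$ estimate rests on two observations.
\begin{enumerate}
\item Let $S$ define the whole divisor $D$, and let $b$ be a small negative power of $\log(-\log|S|^2)$. Outside a compact set $K$, the function $b$ is a subsolution and $-b$ is a supersolution. Hence $\sup\varphi$ and $\inf\varphi$ are attained on $K$ up to a bounded error. Crossings and self-intersections need no separate treatment.
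\item The Song--Weinkove estimate $\omega_\varphi\le Ce^{A(\varphi-\inf\varphi)}\omega$ holds before $\varphi$ is known to be uniformly bounded. It makes $e^{-A(\varphi-\inf\varphi)}$ uniformly quasi-plurisubharmonic, and Hartogs' lemma on $K$ then bounds the oscillation of $\varphi$.
\end{enumerate}
Barriers made from $-\log|S|^2$ are a familiar tool; see for example \cite{DL}. The idea of deducing the zero order estimate from a second order estimate of this shape is due to Weinkove \cite{W1,W2}, and was developed by Tosatti--Weinkove \cite{TW}. They use Moser iteration on a closed manifold. Our contribution is the localization (1), together with the replacement of the iteration by (2).

\subsection{Constants normalization}\label{norm}
In the existence proof we rename $\underline\omega$ as $\omega$. By Lemma \ref{stokes} below, this does not change $C_{[\omega],[\chi]}$. Throughout, we rescale $\chi$ so that $C_{[\omega],[\chi]}=1$. Then \eqref{J} reads $\tr_{\omega_\varphi}\chi=n$, and
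\begin{equation}\label{vol}
\int_M\omega^{n-1}\wedge\chi_t=\int_M\omega^n .
\end{equation}

An inequality between $(n-1,n-1)$-forms is tested on complex hyperplanes $H\subset T_xM$. So \eqref{sub} says that $\tr_{\omega|_H}\chi|_H\le n/(1+\delta)$ for all $H$. Since $\tr_{\omega|_H}\omega|_H=n-1$, the hypotheses give $\kappa\in(0,\frac12]$ and $\eta>0$ such that, uniformly in $t\in[0,1]$,
\begin{align}
\tr_{\omega|_H}\chi_t|_H&\le n-2\kappa\quad\text{for all }H,\label{cone}\\
\tr_\omega\chi_t&=n+O\big((1+\log\rho)^{-1-\eta}\big).\label{decay}
\end{align}
Norms and $O(\cdot)$ terms refer to $\omega$. We write $\langle\cdot,\cdot\rangle_\omega$ for the inner product on $(1,1)$-forms, so that $\langle\sigma,\omega\rangle_\omega=\tr_\omega\sigma$.

\subsection{Organization}
Section 2 collects the background. Besides linear elliptic theory \cite{GT}, we quote only quasi coordinates and the two classical local results in Section 2.4. Section 3 proves openness, Section 4 proves the a priori estimates, and Section 5 proves Theorem \ref{main}.

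\section{Background on Poincar\'e type K\"ahler metrics}

\subsection{Quasi coordinates and function spaces}
There is a family of locally biholomorphic maps $\Phi:B_1\subset\mathbb C^n\to M$, with the sets $\Phi(B_{1/4})$ covering $M$, that has the following property \cite{TY,A}. For each Poincar\'e type metric, the pullbacks by the maps $\Phi$ are uniformly equivalent to the Euclidean metric and have uniformly bounded derivatives of every order. Near $D$, the maps come from hyperbolic discs of fixed radius in the universal covers of the punctured discs. This construction is local, so self-intersections do not affect it.

Let $C_b^{k,\alpha}$ be the Banach space of functions whose $C^{k,\alpha}$ norms in these charts are uniformly bounded, and let $C_b^\infty=\bigcap_kC_b^{k,\alpha}$. Interior elliptic estimates in the charts give global estimates in these spaces. The metrics $\chi_t$ are uniformly equivalent to $\omega$, and their curvature is bounded uniformly in $t$.

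By a \emph{solution} of $(*_{\epsilon,t})$ we mean a solution $\varphi\in C_b^{2,\alpha}$ with $\omega_\varphi\ge c\,\omega$ for some $c>0$. Schauder theory then gives $\varphi\in C_b^\infty$, and hence $\omega_\varphi\in\PM_{[\omega]}$.

\subsection{An exhaustion function}
Let $S$ be a section of $\mathcal O(D)$ defining the reduced divisor $D$. Choose a smooth Hermitian metric with $|S|^2\le e^{-e}$, and put
\[
\ell=-\log|S|^2,\qquad \tau=\log\ell\ge1,\qquad \beta=\sqrt{-1}\,\partial\tau\wedge\bar\partial\tau .
\]

\begin{lem}\label{tau}
The function $\tau$ is proper on $M$ and comparable to $1+\log\rho$. The forms $d\tau$ and $dd^c\tau$ are bounded, and $|d\tau|\ge c>0$ outside a compact set. For each $p\in\mathbb R$,
\begin{equation}\label{power}
dd^c(\tau^p)=-p\,\tau^{p-1}\big(\beta+O(\tau^{-1})\big).
\end{equation}
\end{lem}

\begin{proof}
In a cusp chart, $\ell=\ell_1+\dots+\ell_k+f$ with $f$ smooth across $D$. This gives the first assertion. For $\omega_0$, the forms $\partial\ell_j$ are orthogonal and have length comparable to $\ell_j$, while $\partial f$ is bounded. Thus $|d\ell|$ is comparable to $\ell$ when $\ell$ is large, which gives the bounds on $d\tau=d\ell/\ell$. The form $dd^c\ell$ extends smoothly to $X$, so it is bounded. Therefore
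\[
dd^c\tau=\ell^{-1}dd^c\ell-\beta=-\beta+O(e^{-\tau}).
\]
Substituting this in $dd^c(\tau^p)=p\tau^{p-1}\big(dd^c\tau+(p-1)\tau^{-1}\beta\big)$ gives \eqref{power}.
\end{proof}

\subsection{Maximum principle and Stokes theorem}
The function $\tau$ gives the cases we need of the Omori--Yau maximum principle and of Gaffney's Stokes theorem.

\begin{lem}\label{OY}
If $u\in C^2(M)$ is bounded above, then there are points $x_j$ with $u(x_j)\to\sup_Mu$ and $dd^cu\le\omega/j$ at $x_j$.
\end{lem}

\begin{proof}
Choose $C>0$ with $dd^c\tau\le C\omega$, and let $x_j$ maximize $u-\tau/(Cj)$.
\end{proof}

\begin{lem}\label{stokes}
If $\omega'\in\PM_{[\omega]}$, then $\int_M\omega'^n=\int_M\omega^n$ and $\int_M\omega'^{n-1}\wedge\chi_t=\int_M\omega^{n-1}\wedge\chi_t$.
\end{lem}

\begin{proof}
We have $\omega'-\omega=dd^cu$ with $du$ bounded. So in each case the integrands differ by $d\Theta$, where $\Theta$ and $d\Theta$ are bounded. Let $\zeta$ be a cutoff function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Integration by parts gives
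\[
\Big|\int_M\zeta(\tau-j)\,d\Theta\Big|\le C\operatorname{Vol}\{\tau\ge j\}\to0,
\]
and therefore $\int_Md\Theta=0$.
\end{proof}

\subsection{Two classical local results}
The first is the compactness theorem for subharmonic functions, together with Hartogs' lemma.

\begin{lem}[{\cite[Theorem 4.1.9]{H}}]\label{hartogs}
Let $u_j\le C$ be smooth functions on $M$ with $dd^cu_j\ge-C\omega$. Let $K\subset M$ be compact and nonempty.
\begin{enumerate}
\item If $\max_Ku_j$ is bounded below, then a subsequence converges in $L^1_{loc}(M)$ and almost everywhere.
\item If $u_j\to0$ in $L^1_{loc}(M)$, then $\limsup_j\max_Ku_j\le0$.
\end{enumerate}
\end{lem}

The cited theorem is applied in coordinate balls to the subharmonic functions $u_j+C'|z|^2$. Conclusion (1) passes from one ball to the next because $M$ is connected.

The second is the Evans--Krylov estimate for the concave operator $G\mapsto-\tr_G\gamma$.

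\begin{lem}[{\cite[Theorem 1.2]{TWWY}}]\label{EK}
Let $\sigma,\gamma$ be real $(1,1)$-forms on a ball $B\subset\mathbb C^n$, and let $u\in C^2(B)$. Suppose that the Euclidean eigenvalues of $\gamma$ and of $\sigma+dd^cu$ lie in $[\Lambda^{-1},\Lambda]$. Suppose also that $|u|\le\Lambda$, and that $\sigma$, $\gamma$ and $\tr_{\sigma+dd^cu}\gamma$ have $C^1$ norm at most $\Lambda$. Then $\|u\|_{C^{2,\alpha}(\frac12B)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n$, $B$ and $\Lambda$.
\end{lem}

\section{Openness of the continuity path}

For a solution $\varphi$ of $(*_{\epsilon,t})$, set
\[
Lu=\langle dd^cu,\chi_t\rangle_{\omega_\varphi}.
\]
This operator is uniformly elliptic, and in holomorphic coordinates it has no lower order terms. The following argument is standard; compare \cite{TY,CX}.

\begin{prop}\label{open}
Let $\varphi$ solve $(*_{\epsilon,t})$ with $\epsilon>0$. For $(\epsilon',t')$ near $(\epsilon,t)$, equation $(*_{\epsilon',t'})$ has a solution $\varphi'$ with $|\varphi'-\varphi|\le1$.
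\end{prop}

\begin{proof}
The derivative of $\varphi\mapsto n-\epsilon\varphi-\tr_{\omega_\varphi}\chi_t$ is $L-\epsilon:C_b^{2,\alpha}\to C_b^{0,\alpha}$. It is injective by Lemma \ref{OY}, applied to $\pm u$ for $u$ in the kernel.

Given $f\in C_b^{0,\alpha}$, solve $(L-\epsilon)u_j=f$ with zero boundary values on smooth domains exhausting $M$. The maximum principle gives $|u_j|\le\epsilon^{-1}\sup|f|$. By the interior Schauder estimates, a subsequence converges to some $u\in C_b^{2,\alpha}$ with $(L-\epsilon)u=f$. So $L-\epsilon$ is an isomorphism, and the implicit function theorem applies.
\end{proof}

\section{Closedness of the continuity path}

In this section we assume \eqref{vol}--\eqref{decay}, and $\varphi$ is a solution of $(*_{\epsilon,t})$ with
\begin{equation}\label{small}
0<\epsilon\le1,\qquad 0\le t\le1,\qquad |\epsilon\varphi|\le\kappa .
\end{equation}
All constants are independent of $\epsilon$, $t$ and $\varphi$. Our goal is the following.

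\begin{prop}\label{est}
There are constants $C_k$ such that $|\varphi|\le C_0$ and $\|\varphi\|_{C_b^k}\le C_k$ for all $k\ge1$.
\end{prop}

Since $\tr_{\omega_\varphi}\chi_t\le n+1$, we already have
\begin{equation}\label{lower}
\omega_\varphi\ge\chi_t/(n+1)\ge c\,\omega .
\end{equation}
Integrating $(*_{\epsilon,t})$ and using Lemma \ref{stokes} and \eqref{vol}, we also get
\begin{equation}\label{mean}
\int_M\varphi\,\omega_\varphi^n=\frac n\epsilon\int_M\big(\omega_\varphi^n-\omega_\varphi^{n-1}\wedge\chi_t\big)=0 .
\end{equation}

\subsection{Second order estimate}
This is the computation of \cite{W1,SW}, adapted to $(*_{\epsilon,t})$.

\begin{lem}\label{C2}
There are constants $A,C>0$ such that $\omega_\varphi\le Ce^{A(\varphi-\inf_M\varphi)}\omega$.
\end{lem}

\begin{proof}
Put $T=\tr_{\chi_t}\omega_\varphi$, $F=\tr_{\omega_\varphi}\chi_t$ and $\Delta=\tr_{\chi_t}dd^c$. At a given point, take normal coordinates for $\chi_t$ in which the matrix $(g_{i\bar j})$ of $\omega_\varphi$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_n\ge1/(n+1)$. There $L=\sum\lambda_i^{-2}\partial_i\partial_{\bar i}$, and differentiation gives
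\begin{align*}
\Delta F&=-\sum_{i,k}\frac{g_{i\bar i,k\bar k}}{\lambda_i^2}
+\sum_{i,j,k}\frac{|g_{i\bar j,k}|^2+|g_{j\bar i,k}|^2}{\lambda_i^2\lambda_j}+O(1),\\
LT&=\sum_{i,k}\frac{g_{k\bar k,i\bar i}}{\lambda_i^2}+O(T).
\end{align*}
The error terms come from the curvature of $\chi_t$. When we add the two lines, the fourth order terms cancel because $\omega_\varphi$ is K\"ahler. The equation gives $-\Delta F=\epsilon(T-\tr_{\chi_t}\omega)\ge-C$, and $T\ge1/(n+1)$. Hence
\[
LT\ge\sum_{i,j}\frac{|g_{i\bar j,j}|^2}{\lambda_i^2\lambda_j}-CT .
\]
Also $T_i=\sum_jg_{j\bar j,i}=\sum_jg_{i\bar j,j}$, so $|T_i|^2\le T\sum_j|g_{i\bar j,j}|^2/\lambda_j$ by Cauchy--Schwarz. Therefore
\begin{equation}\label{logT}
L\log T=\frac{LT}{T}-\sum_i\frac{|T_i|^2}{\lambda_i^2T^2}\ge-C' .
\end{equation}

Let $\mu_i$ be the diagonal entries of $\omega$ in these coordinates. A positive Hermitian matrix $B$ satisfies $1/B_{ii}\le(B^{-1})_{ii}$. So \eqref{cone}, applied to $H=\ker dz_1$, gives $\sum_{i\ge2}1/\mu_i\le n-2\kappa$. Using $\mu_i/\lambda_i^2\ge2/\lambda_i-1/\mu_i$, $F\ge n-\kappa$ and $\lambda_1\ge T/n$, we find
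\begin{equation}\label{Lphi}
-L\varphi=\sum_i\frac{\mu_i}{\lambda_i^2}-F
\ge2\Big(F-\frac1{\lambda_1}\Big)-(n-2\kappa)-F
\ge\kappa-\frac{2n}{T}.
\end{equation}

Take $A=(C'+1)/\kappa$. By \eqref{logT} and \eqref{Lphi}, the bounded function $Q=\log T-A\varphi$ satisfies $LQ\ge1-2nA/T$. At the points $x_j$ that Lemma \ref{OY} gives for $Q$, we have $LQ\le C/j$. Hence $\limsup T(x_j)\le2nA$, and so
\[
\sup_MQ\le\log(2nA)-A\inf_M\varphi .
\]
The lemma follows, since $\omega_\varphi\le T\chi_t\le CT\omega$.
\end{proof}

\subsection{$L^\infty$ estimate}
We first move both extrema of $\varphi$ into a fixed compact set.

\begin{lem}\label{local}
There are a compact set $K\subset M$ and a constant $C$, both independent of $\epsilon$, $t$ and $\varphi$, such that
\[
\sup_M\varphi\le\max_K\varphi+C,\qquad \inf_M\varphi\ge\min_K\varphi-C .
\]
\end{lem}

\begin{proof}
Let $b=\tau^{-\eta/2}\in(0,1]$ and $\theta=\frac\eta2\tau^{-1-\eta/2}$. As $\tau\to\infty$, we have $dd^cb=\theta(\beta+o(1))$ by \eqref{power}, and $\tr_\omega\chi_t=n+o(\theta)$ by \eqref{decay}. Expanding the trace to first order gives, uniformly in $t$,
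\[
\tr_{\omega\pm dd^cb}\chi_t=n\mp\theta\big(\langle\beta,\chi_t\rangle_\omega+o(1)\big).
\]
By Lemma \ref{tau}, $\langle\beta,\chi_t\rangle_\omega\ge c>0$ for large $\tau$. So there is a compact set $K$, with nonempty interior, outside which
\begin{equation}\label{barrier}
\omega\pm dd^cb\ge\tfrac12\omega,\qquad
\tr_{\omega+dd^cb}\chi_t\le n\le\tr_{\omega-dd^cb}\chi_t .
\end{equation}

Let $u$ be either $\varphi$ or $-\varphi$, and put $m=\max_Ku$. We claim that
\begin{equation}\label{claim}
\sup_Mu\le1+\max(m,0).
\end{equation}
Suppose not, and apply Lemma \ref{OY} to $u+b$. Since $0<b\le1$, the points $x_j$ lie outside $K$ for large $j$, and $\liminf u(x_j)>0$. At $x_j$, the inequality $dd^c(u+b)\le\omega/j$ and \eqref{barrier} give
\begin{align*}
u=\varphi:&\quad \omega_\varphi\le(1+\tfrac2j)(\omega-dd^cb),
&&\text{so}\quad n-\epsilon u=\tr_{\omega_\varphi}\chi_t\ge\frac n{1+2/j};\\
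u=-\varphi:&\quad \omega_\varphi\ge(1-\tfrac2j)(\omega+dd^cb),
&&\text{so}\quad n+\epsilon u=\tr_{\omega_\varphi}\chi_t\le\frac n{1-2/j}.
\end{align*}
Here $\epsilon>0$ is fixed, so in both cases $\limsup u(x_j)\le0$. This contradiction proves \eqref{claim}.

If $m\ge0$, then \eqref{claim} is the required bound. If $m<0$, then $u\le1$ on $M$, and \eqref{mean} and Lemma \ref{stokes} give
\[
0=\int_Mu\,\omega_\varphi^n\le m\int_K\omega_\varphi^n+\int_M\omega^n .
\]
By \eqref{lower}, $\int_K\omega_\varphi^n$ has a uniform positive lower bound. Hence $m\ge-C$, and $\sup_Mu\le1\le m+C+1$.
\end{proof}

\begin{proof}[Proof of the bound $|\varphi|\le C_0$]
By \eqref{mean}, $\varphi$ vanishes somewhere, so it is enough to bound its oscillation. Suppose that $\varphi_j$ are solutions satisfying \eqref{small}, for parameters $(\epsilon_j,t_j)$, whose oscillations $N_j$ tend to infinity. Put
\[
u_j=\varphi_j-\sup_M\varphi_j,\qquad
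v_j=e^{-A(\varphi_j-\inf_M\varphi_j)}=e^{-A(u_j+N_j)}\in(0,1].
\]
We have $u_j\le0$ and $dd^cu_j\ge-\omega$, and Lemma \ref{local} gives $\max_Ku_j\ge-C$. By Lemma \ref{hartogs}(1), along a subsequence $u_j$ has a finite limit almost everywhere. Thus $v_j\to0$ almost everywhere, and hence in $L^1_{loc}$. By Lemma \ref{C2},
\[
dd^cv_j\ge-Av_j\,dd^c\varphi_j\ge-Av_j\,\omega_{\varphi_j}\ge-AC\omega .
\]
So Lemma \ref{hartogs}(2) gives $\max_Kv_j\to0$. But the second inequality of Lemma \ref{local} says that $\max_Kv_j\ge e^{-AC}$, a contradiction.
\end{proof}

\subsection{Higher order estimates}

\begin{proof}[End of the proof of Proposition \ref{est}]
The $L^\infty$ bound, Lemma \ref{C2} and \eqref{lower} give $c\,\omega\le\omega_\varphi\le C\omega$. In quasi coordinates, $\varphi$ and its Laplacian are therefore bounded, so $\varphi$ is bounded in $C^1$. The same is then true of $\tr_{\omega_\varphi}\chi_t=n-\epsilon\varphi$. Lemma \ref{EK} bounds $\varphi$ in $C_b^{2,\alpha}$. Differentiating the equation and applying the Schauder estimates bounds all higher derivatives.
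\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Existence]
Normalize as in Section \ref{norm}, and put $\epsilon(t)=(1-t)\kappa/(C_0+1)$. Let $I$ be the set of $t\in[0,1)$ for which $(*_{\epsilon(t),t})$ has a solution with $|\varphi|\le C_0$. Taking $\varphi=0$ shows that $0\in I$.

Any solution of $(*_{\epsilon(t),t})$ with $t\in[0,1)$ and $|\varphi|\le C_0+1$ satisfies \eqref{small}. By Proposition \ref{est}, it then satisfies $|\varphi|\le C_0$. Together with Proposition \ref{open}, this shows that $I$ is open in $[0,1)$.

Now let $t_j\in I$ converge to $t\in[0,1]$. By Proposition \ref{est} and \eqref{lower}, a subsequence of the solutions converges in $C^\infty_{loc}(M)$ to a solution $\varphi\in C_b^\infty$ of $(*_{\epsilon(t),t})$ with $|\varphi|\le C_0$. So $I$ is closed in $[0,1)$, and $I=[0,1)$. The same limit with $t=1$ gives a bounded $\varphi$ such that $\omega_\varphi\in\PM_{[\omega]}$ and $\tr_{\omega_\varphi}\chi=n$.

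We used the asymptotic condition only through \eqref{decay}, so this also proves the last sentence of the theorem.
\end{proof}

\begin{proof}[Necessity]
Let $\underline\omega\in\PM_{[\omega]}$ solve \eqref{J}. Then \eqref{asym} holds with no error. If $H$ is a complex hyperplane with $\underline\omega$-unit normal $\nu$, then
\[
\tr_{\underline\omega|_H}\chi|_H=n-|\nu|_\chi^2\le n-c
\]
for a uniform $c>0$, because $\chi$ and $\underline\omega$ are uniformly equivalent. This is \eqref{sub}.
\end{proof}

\begin{proof}[Uniqueness]
Let $\omega_1,\omega_2\in\PM_{[\omega]}$ be solutions. By the definition of $\PM_{[\omega]}$, we have $\omega_2=\omega_1+dd^cu$ with $u=O(\tau)$. Define
\[
Pw=\int_0^1\langle dd^cw,\chi\rangle_{\omega_1+s\,dd^cu}\,ds .
\]
This operator is uniformly elliptic with respect to $\omega$, and $Pu=\tr_{\omega_1}\chi-\tr_{\omega_2}\chi=0$. By Lemma \ref{tau} with $p=2$, we have $P(\tau^2)<0$ outside a nonempty compact set $K'$.

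For $a>0$, the function $u-a\tau^2$ tends to $-\infty$ at $D$, so it has a maximum. This maximum lies in $K'$, because $P(u-a\tau^2)>0$ elsewhere. Thus $u-a\tau^2\le\max_{K'}u$ on $M$. Letting $a\to0$ shows that $u$ attains its supremum. By the strong maximum principle $u$ is constant, and so $\omega_1=\omega_2$.
\end{proof}

\end{document}
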